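\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}_s}
\newcommand{\Hs}{\widetilde{H}^s}

\title{Fractional Laplacian in multi-tubes:\\ a short proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} We give a short proof of the Bakharev--Nazarov theorem on the essential spectrum of the restricted Dirichlet fractional Laplacian in a multi-tube. It uses no harmonic extension and no singular integral. We also shorten the proof that a local widening of a tube creates an eigenvalue.

\medskip

\noindent{\bf AMS classification codes:} Primary: 35R11, Secondary: 35P05, 81Q10.

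\section{Introduction}

The aim of this note is to derive the basic spectral properties of fractional waveguides from the concavity of the function $\alpha\mapsto\alpha^s$. Such waveguides model a confined relativistic particle, or a stable process killed when it leaves a domain.

Let $0<s<1$. We write $\widehat u$ for the unitary Fourier transform, and $(\cdot,\cdot)$, $\|\cdot\|$ for the scalar product and the norm in $L_2(\R^d)$. In any dimension $d$, put
$$
a_s[u,v]=\int\limits_{\R^d}|\xi|^{2s}\,\widehat u(\xi)\overline{\widehat v(\xi)}\,d\xi,\qquad a_s[u]=a_s[u,u].
$$
For an open set $\Omega\subset\R^d$, this form is closed on
$$
\Hs(\Omega)=\{u\in H^s(\R^d)\colon \operatorname{supp}u\subset\overline\Omega\}.
$$
The associated self-adjoint operator $\A^\Omega$ is the {\bf restricted} Dirichlet fractional Laplacian.\footnote{It acts in the $L_2$-closure of $\Hs(\Omega)$, which is $L_2(\Omega)$ if $\partial\Omega$ has measure zero. We assume no regularity of the boundary.}

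Bakharev and Nazarov \cite{BN} considered domains with finitely many cylindrical outlets, no two of which point in the same direction. Their main theorem \cite[Theorem 3]{BN} says that the essential spectrum is the ray starting at the first eigenvalue of the cross-section. They also showed that a local widening of a straight tube creates an eigenvalue below this ray \cite[Theorem 4]{BN}. Both proofs work with the Caffarelli--Silvestre extension. The first needs a radial and a conical partition of unity, estimates of the Poisson kernel, and a Hardy-type inequality. The second needs a boundary point lemma, and a separate construction for planar domains when $s\le\frac12$. The extension is also the tool in the later papers on broken and bent waveguides \cite{BM1,BM2}.

The closest work that avoids the extension is the preprint of Ignatev, Nazarov, Nichitenko and Tursunbaev \cite{INNT}, which concerns a related operator in one half-cylinder. There the singular double integral is localized by the IMS formula and the remainder kernel is estimated, while the lower bound in the tube and the Weyl sequence are quoted from \cite{BN}. A Persson-type theorem for general Dirichlet forms is given in \cite{LS}.

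We localize by sliding {\bf one} bump function over the whole space. This device is due to Lieb \cite{Lieb}; for fractional versions see \cite[Section 1.2]{Gh} and the references there. The cost of localization is then given by Jensen's inequality. No cutoff has to be fitted to the domain, and there is no kernel to estimate. Besides the Plancherel theorem and elementary spectral theory, the proof of the main theorem uses only the Rellich theorem: the restriction from $H^s(\R^d)$ to $L_2$ on a ball is compact. No result of the papers above is assumed.

\medskip

Section \ref{s:aver} contains the averaging lemma, and Section \ref{s:tube} two estimates in a straight tube. The main theorem (Theorem \ref{T:main}) is proved in Section \ref{s:multi}. Section \ref{s:wide} treats the widening, for all dimensions and all $s$ at once. Together, these sections recover all four theorems of \cite{BN}.

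\medskip

Throughout, $n\ge2$ and $\B_R=\{x\in\R^n\colon|x|<R\}$. Positive constants whose values do not matter are denoted by $C$.

\section{Averaging over translations}\label{s:aver}

Since $\alpha\mapsto\alpha^s$ is increasing, concave and zero at the origin, we have
\begin{equation}\label{conc}
|\alpha^s-\beta^s|\le|\alpha-\beta|^s,\qquad\alpha,\beta\ge0.
\end{equation}
The following lemma is a Fourier version of Lieb's computation \cite{Lieb}.

\begin{lemma}\label{L:aver}
Let $\eta\in C_0^\infty(\R^n)$ be real, $\|\eta\|=1$. For $u\in H^s(\R^n)$ and $t\in\R^n$ put $u_t(x)=\eta(x-t)u(x)$. Then
$$
\int\limits_{\R^n}a_s[u_t]\,dt\le a_s[u]+\|\nabla\eta\|^{2s}\|u\|^2.
$$
\end{lemma}

\begin{proof}
The convolution theorem gives
$$
\widehat{u_t}(\xi)=(2\pi)^{-\frac n2}\int\limits_{\R^n}e^{-it\cdot\tau}\,\widehat\eta(\tau)\,\widehat u(\xi-\tau)\,d\tau.
$$
Apply the Plancherel theorem in $t$ for fixed $\xi$, multiply by $|\xi|^{2s}$ and integrate. After a shift of $\xi$ we get
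$$
\int\limits_{\R^n}a_s[u_t]\,dt=\int\limits_{\R^n}|\widehat u(\xi)|^2\int\limits_{\R^n}|\xi+\tau|^{2s}\,|\widehat\eta(\tau)|^2\,d\tau\,d\xi.
$$
Here $|\widehat\eta|^2$ is an even probability density with second moment $\|\nabla\eta\|^2$. By Jensen's inequality and \eqref{conc}, the inner integral is at most
$(|\xi|^2+\|\nabla\eta\|^2)^s\le|\xi|^{2s}+\|\nabla\eta\|^{2s}$.
\end{proof}

\section{Estimates in a straight tube}\label{s:tube}

Let $\omega\subset\R^{n-1}$ be a non-empty bounded open set, possibly disconnected, and let $Q=\omega\times\R$. We write $x=(x',z)$, with the dual variable $\xi=(\xi',\zeta)$. For $\kappa\ge0$ put
$$
b_\kappa[\psi,\varphi]=\int\limits_{\R^{n-1}}(|\xi'|^2+\kappa^2)^s\,\widehat\psi\,\overline{\widehat\varphi}\,d\xi',\qquad
\mu(\kappa)=\min_{\varphi\in\Hs(\omega),\ \|\varphi\|=1}b_\kappa[\varphi,\varphi].
$$
The minimum is attained by the Rellich theorem. In particular, $\Lambda_s(\omega):=\mu(0)>0$ is the first eigenvalue of $\A^\omega$.

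If $u,v\in\Hs(Q)$, then, by the Plancherel theorem in $z$, almost all their sections belong to $\Hs(\omega)$, and
\begin{equation}\label{slice}
\int\limits_{\R^n}(|\xi'|^2+\kappa^2)^s\,\widehat u\,\overline{\widehat v}\,d\xi=\int\limits_\R b_\kappa[u(\cdot,z),v(\cdot,z)]\,dz.
\end{equation}
Taking $\kappa=0$, $v=u$ and using $|\xi|\ge|\xi'|$, we obtain the known bound (cf.~\cite{CCRS,BN})
\begin{equation}\label{poinc}
a_s[u]\ge\Lambda_s(\omega)\|u\|^2,\qquad u\in\Hs(Q).
\end{equation}

The second estimate concerns the truncated waves used in \cite[Section 3]{BN}.

\begin{lemma}\label{L:wave}
For any $\lambda\ge\Lambda_s(\omega)$ and $\delta>0$ there is a compactly supported $v\in\Hs(Q)$ such that $\|v\|=1$ and
$$
\big|a_s[u,v]-\lambda(u,v)\big|\le\delta\|u\|\qquad\text{for all}\quad u\in\Hs(Q).
$$
\end{lemma}

\begin{proof}
By \eqref{conc}, $|\mu(\kappa_1)-\mu(\kappa_2)|\le|\kappa_1^2-\kappa_2^2|^s$. Also $\mu(\kappa)\ge\kappa^{2s}$, so $\lambda=\mu(\kappa)$ for some $\kappa\ge0$. A corresponding minimizer $\varphi$ satisfies $b_\kappa[\psi,\varphi]=\lambda(\psi,\varphi)$ for all $\psi\in\Hs(\omega)$. Take $\rho\in C_0^\infty(\R)$ with $\|\rho\|=1$ and put
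$$
v(x)=\varphi(x')\,e^{i\kappa z}\,\varepsilon^{\frac12}\rho(\varepsilon z).
$$
Then $v\in\Hs(Q)$, $\|v\|=1$, and the right-hand side of \eqref{slice} equals $\lambda(u,v)$. By \eqref{conc}, the weight on its left-hand side differs from $|\xi|^{2s}$ by at most $|\zeta^2-\kappa^2|^s$. The Cauchy--Schwarz inequality and the substitution $\zeta=\kappa+\varepsilon\tau$ give
$$
\big|a_s[u,v]-\lambda(u,v)\big|^2\le\|u\|^2\int\limits_\R|2\kappa\varepsilon\tau+\varepsilon^2\tau^2|^{2s}\,|\widehat\rho(\tau)|^2\,d\tau.
$$
The last integral is $O(\varepsilon^{2s})$ as $\varepsilon\to0$.
\end{proof}

\section{Essential spectrum in a multi-tube}\label{s:multi}

We call an open set $\Omega\subset\R^n$ a {\it perturbed multi-tube} if, away from a compact set $\mathcal K$, it is the union of the semi-tubes
$$
\mathcal Q_j=\{x'+ze_j\colon x'\in\omega_j,\ z>0\},\qquad j=1,\dots,N,
$$
where
\begin{itemize}
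\item $e_1,\dots,e_N$ are distinct unit vectors;
\item $\omega_j$ is a non-empty bounded open subset of the hyperplane $e_j^\perp$.
\end{itemize}
Any semi-tube has this form up to a bounded set, which can be absorbed in $\mathcal K$. Put
$$
\Lambda_s=\min_j\Lambda_s(\omega_j).
$$
In \cite[Theorems 2 and 3]{BN}, all $\omega_j$ are congruent to one connected set $\omega$, and then $\Lambda_s=\Lambda_s(\omega)$.

The geometry enters through one observation. There is $M\ge1$ such that
\begin{equation}\label{geom}
\begin{gathered}
\text{if a ball of radius $r\ge1$ meets $\mathcal K$ or two of the sets $\mathcal Q_j$,}\\
\text{then it lies in $\B_{Mr}$.}
\end{gathered}
\end{equation}
This is clear for a ball meeting $\mathcal K$. Suppose that the ball contains $x'+ze_i\in\mathcal Q_i$ and $\tilde x'+\tilde ze_j\in\mathcal Q_j$, $i\ne j$. The cross-sections are bounded, so $|z-\tilde z|\le|ze_i-\tilde ze_j|\le Cr$. Hence $z|e_i-e_j|\le2Cr$, which bounds $z/r$ and proves \eqref{geom}.

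We begin with the lower bound of \cite[Theorem 2]{BN}.

\begin{theorem}\label{T:lower}
There is $C=C(s,\Omega)$ such that, for all $R>0$ and $u\in\Hs(\Omega)$,
\begin{equation}\label{lower}
a_s[u]\ge\big(\Lambda_s-CR^{-2s}\big)\|u\|^2-\Lambda_s\|u;L_2(\B_R)\|^2.
\end{equation}
\end{theorem}

\begin{proof}
For $R<M$ any $C\ge\Lambda_sM^{2s}$ will do, so let $r=R/M\ge1$. Fix a real $\eta_0\in C_0^\infty(\B_1)$ with $\|\eta_0\|=1$, and define $u_t$ as in Lemma \ref{L:aver} with $\eta(x)=r^{-n/2}\eta_0(x/r)$. For every $t$ we have
$$
a_s[u_t]\ge\Lambda_s\int\limits_{\R^n\setminus\B_R}\eta^2(x-t)\,|u(x)|^2\,dx.
$$
Indeed, if the ball $t+\B_r$ lies in $\B_R$, the integral vanishes. Otherwise, by \eqref{geom}, $u_t$ is supported in a single $\overline{\mathcal Q}_j$, and \eqref{poinc} applies after a rotation.

Integration in $t$ and Lemma \ref{L:aver} give
$$
a_s[u]+r^{-2s}\|\nabla\eta_0\|^{2s}\|u\|^2\ge\Lambda_s\|u;L_2(\R^n\setminus\B_R)\|^2,
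$$
which is \eqref{lower}.
\end{proof}

\begin{theorem}\label{T:main}
For every perturbed multi-tube, $\sigma_{ess}(\A^\Omega)=[\Lambda_s,+\infty)$.
\end{theorem}

\begin{proof}
Let $\lambda\in\sigma_{ess}(\A^\Omega)$. By Weyl's criterion there are $u_k\in\Hs(\Omega)$ with $\|u_k\|=1$, $u_k\rightharpoonup0$ in $L_2$ and $a_s[u_k]\to\lambda$. By the Rellich theorem, $u_k\to0$ in $L_2(\B_R)$. Thus \eqref{lower} gives $\lambda\ge\Lambda_s-CR^{-2s}$ for every $R$, so $\lambda\ge\Lambda_s$.

For the converse it suffices to show that $[\Lambda_s,+\infty)\subset\sigma(\A^\Omega)$, because a ray has no isolated points. We move the junction off to infinity, as in the method of limit operators \cite{RRS}. We may assume that $\Lambda_s=\Lambda_s(\omega_1)$ and that $e_1$ points along the $z$-axis. Put $Q=\omega_1\times\R$ and $\Omega_m=\Omega-me_1$. By \eqref{geom},
\begin{equation}\label{limit}
\text{in any fixed ball, $\Omega_m$ coincides with $Q$ for all large $m$.}
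\end{equation}

Suppose that some $\lambda\ge\Lambda_s$ is not in the spectrum. The operators $(\A^{\Omega_m}-\lambda)^{-1}$ are unitarily equivalent, so they have a common norm $L$. Take $v$ from Lemma \ref{L:wave} with $\delta=1/(2L)$. For large $m$ we have $v\in\Hs(\Omega_m)$ by \eqref{limit}, and the functions $u_m=(\A^{\Omega_m}-\lambda)^{-1}v$ satisfy
$$
\|u_m\|\le L,\qquad a_s[u_m,h]-\lambda(u_m,h)=(v,h)\quad\text{for}\quad h\in\Hs(\Omega_m).
$$
The choice $h=u_m$ gives $a_s[u_m]\le\lambda L^2+L$. Hence a subsequence converges weakly in $H^s(\R^n)$ to some $u$ with $\|u\|\le L$, and $u\in\Hs(Q)$ by \eqref{limit}. The choice $h=v$ gives, in the limit,
$$
1=a_s[u,v]-\lambda(u,v)\le\delta\|u\|\le\tfrac12,
$$
a contradiction.
\end{proof}

A tube and a semi-tube are multi-tubes themselves. So Theorem \ref{T:main} and \eqref{poinc} also yield \cite[Theorem 1 and Corollary 1]{BN}.

\begin{corollary}
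If $\Omega=\omega\times\R$ or $\Omega=\omega\times\R_+$, then
$$
\sigma(\A^\Omega)=\sigma_{ess}(\A^\Omega)=[\Lambda_s(\omega),+\infty).
$$
\end{corollary}

\begin{remark}\label{R:parallel}
Since the $\omega_j$ may be disconnected, Theorem \ref{T:main} covers co-directional outlets too. All outlets with a common direction count as one, whose cross-section is the union of theirs.
\end{remark}

\section{Locally widened tube}\label{s:wide}

Let $Q=\omega\times\R$, and let $Q'\supset Q$ be an open set such that $Q'\setminus Q$ is bounded. By Theorem \ref{T:main}, $\sigma_{ess}(\A^{Q'})=[\Lambda_s,+\infty)$ with $\Lambda_s=\Lambda_s(\omega)$.

In this section we also use the classical identity
$$
a_s[u]=\frac{c(d,s)}2\int\limits_{\R^d}\int\limits_{\R^d}\frac{|u(x)-u(y)|^2}{|x-y|^{d+2s}}\,dx\,dy,\qquad c(d,s)>0,
$$
see \cite[Proposition 3.4]{DPV}. It shows that $a_s[|u|]\le a_s[u]$, so $\A^\omega$ has a normalized first eigenfunction $\varphi\ge0$. For real $v,w\in H^s(\R^d)$ with disjoint compact supports, it gives
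\begin{equation}\label{cross}
a_s[v,w]=-c(d,s)\int\limits_{\R^d}\int\limits_{\R^d}\frac{v(x)w(y)}{|x-y|^{d+2s}}\,dx\,dy.
\end{equation}

\begin{theorem}\label{T:wide}
The operator $\A^{Q'}$ has an eigenvalue in $(0,\Lambda_s)$ if and only if $Q'\not\subset\overline Q$.
\end{theorem}

\begin{proof}
If $Q'\subset\overline Q$, then $\Hs(Q')=\Hs(Q)$, and \eqref{poinc} excludes such an eigenvalue.

Let $Q'\not\subset\overline Q$. It is enough to find $u\in\Hs(Q')$ with
$$
q[u]:=a_s[u]-\Lambda_s\|u\|^2<0.
$$
Then the bottom of the spectrum lies below $\Lambda_s$ and is a discrete eigenvalue. It is positive because $a_s$ vanishes only at zero.

As in \cite{GJ,BN}, we add a small bump to the truncated threshold solution. Take $0\le w\in C_0^\infty(Q'\setminus\overline Q)$, $w\not\equiv0$, and $0\le\rho\in C_0^\infty(\R)$ with $\rho=1$ on $[-1,1]$. For $0<\varepsilon\le1$ put $v_\varepsilon(x)=\varphi(x')\rho(\varepsilon z)$. Since $v_\varepsilon\ge0$ and $v_\varepsilon(x)=\varphi(x')$ for $|z|\le1$, formula \eqref{cross} gives
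$$
a_s[v_\varepsilon,w]\le-c_0<0
$$
with $c_0$ independent of $\varepsilon$.

We estimate $q[v_\varepsilon]$ as in \cite[Section 3]{INNT}. By concavity, $|\xi|^{2s}-|\xi'|^{2s}$ is at most $|\zeta|^{2s}$ and at most $|\xi'|^{2s-2}\zeta^2$. Hence it is at most their geometric mean $|\xi'|^{s-1}|\zeta|^{s+1}$. Using \eqref{slice} with $\kappa=0$, we obtain
\begin{align*}
q[v_\varepsilon]&=\int\limits_{\R^n}\big(|\xi|^{2s}-|\xi'|^{2s}\big)|\widehat{v_\varepsilon}(\xi)|^2\,d\xi\\
&\le\varepsilon^s\int\limits_{\R^{n-1}}|\xi'|^{s-1}|\widehat\varphi(\xi')|^2\,d\xi'\int\limits_\R|\tau|^{s+1}|\widehat\rho(\tau)|^2\,d\tau=C\varepsilon^s.
\end{align*}
The integral in $\xi'$ converges because $\widehat\varphi\in L_2\cap L_\infty$ and $1-s<n-1$. Finally, $(v_\varepsilon,w)=0$, so
$$
q[v_\varepsilon+\varepsilon^{s/2}w]\le\big(C+q[w]\big)\varepsilon^s-2c_0\,\varepsilon^{s/2},
$$
which is negative for small $\varepsilon$.
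\end{proof}

\begin{remark}
In \cite[Theorem 4]{BN} the hypothesis is written as $Q'\supsetneqq Q$. This is equivalent to $Q'\not\subset\overline Q$ when $\omega$ is the interior of its closure, for instance when $\omega$ is Lipschitz. For general $\omega$, the proof in \cite{BN} also uses that $Q'\setminus\overline Q$ is non-empty, and Theorem \ref{T:wide} shows that this is necessary.
\end{remark}

\begin{remark}
Let $\omega$ and $\widetilde\omega$ be disjoint cross-sections, and let $0\le w\in C_0^\infty(\widetilde\omega)$, $w\not\equiv0$. By \eqref{cross}, the trial function $\varphi+\theta w$ with small $\theta>0$ gives $\Lambda_s(\omega\cup\widetilde\omega)<\Lambda_s(\omega)$. In view of Remark \ref{R:parallel}, two co-directional outlets have a strictly lower threshold than either has alone. This accounts for the restriction on the axes in \cite{BN}.
\end{remark}

\small
\begin{thebibliography}{99}

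\bibitem{BM1} F.~Bakharev, S.~Matveenko, {\it Fractional Laplacian in V-shaped waveguide}, arXiv:2405.16892.

\bibitem{BM2} F.~Bakharev, S.~Matveenko, {\it Fractional Laplacian in bended strip}, arXiv:2511.19296.

\bibitem{BN} F.L.~Bakharev, A.I.~Nazarov, {\it Dirichlet fractional Laplacian in multi-tubes}, J. Spectr. Theory {\bf 13} (2023), 707--726. Statements are numbered as in arXiv:2209.08400.

\bibitem{CCRS} I.~Chowdhury, G.~Csat\'o, P.~Roy, F.~Sk, {\it Study of fractional Poincar\'e inequalities on unbounded domains}, arXiv:1904.07170.

\bibitem{DPV} E.~Di Nezza, G.~Palatucci, E.~Valdinoci, {\it Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. {\bf 136} (2012), 521--573.

\bibitem{Gh} M.~Ghosh, {\it Isoperimetric inequalities for the fractional composite membrane problem}, arXiv:2501.05320.

\bibitem{GJ} J.~Goldstone, R.L.~Jaffe, {\it Bound states in twisting tubes}, Phys. Rev. B {\bf 45} (1992), 14100--14107.

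\bibitem{INNT} E.~Ignatev, A.I.~Nazarov, P.~Nichitenko, A.~Tursunbaev, {\it On the spectra of the mixed restricted-regional fractional Laplacians in a half-cylinder}, arXiv:2612.42434.

\bibitem{LS} D.~Lenz, P.~Stollmann, {\it On the decomposition principle and a Persson type theorem for general regular Dirichlet forms}, arXiv:1705.10398.

\bibitem{Lieb} E.H.~Lieb, {\it On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. {\bf 74} (1983), 441--448.

\bibitem{RRS} V.~Rabinovich, S.~Roch, B.~Silbermann, {\it Limit Operators and Their Applications in Operator Theory}, Birkh\"auser, Basel, 2004.

\end{thebibliography}

\end{document}
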